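# Three Dimensional Steady Euler Flows with Shear: Obstacles, Stagnation Points and Long Nozzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the existence theory for plane and axially symmetric steady Euler flows with vorticity does not extend to three dimensions. If the upstream velocity profile has no critical point, there is no Lipschitz steady flow past any bounded obstacle. This requires no smallness, symmetry or subsonicity. In a bounded nozzle of general shape, the problem with prescribed mass flux, Bernoulli function and normal vorticity is stably solvable near a subsonic potential flow if and only if that flow has no stagnation point. Solvability can fail in a smooth nozzle diffeomorphic to a cylinder. Finally, in a slightly bent infinite nozzle with triangular cross section, an arbitrarily weak shear excludes $C^1$ subsonic flows beyond a finite distance. The proofs rest on an identity for the transit time of the particles, a Weber representation of the velocity, and a closed differential equation along an edge.

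## 1. Introduction and Main Results

The two basic problems for steady subsonic flows, both discussed by Bers [3], are the flow past a body and the flow through a nozzle. For three dimensional potential flows they were solved by Finn and Gilbarg [13], Dong and Ou [8], and Du, Xin and Yan [10].

For flows with vorticity, the results on these two problems use a stream function, and hence a symmetry. Infinitely long plane and axially symmetric nozzles were treated by Xie and Xin [25], Du and Duan [9], and Chen, Huang, Wang and Xiang [6]. Plane flows past a body were constructed by Chen, Du, Xie and Xin [4]. Flows with large vorticity past an axisymmetric obstacle were obtained recently by Wang, Wang and Wang [24].

Without symmetry, Alber [1], Tang and Xin [23] and Seth [20] perturbed incompressible flows without stagnation points in bounded domains. Chen and Xie [5] constructed compressible flows with small vorticity in a rectangular nozzle, under compatibility conditions at the edges, and announced an extension to more general domains. To our knowledge it has remained open whether a general three dimensional stream with weak shear can flow smoothly past a body, or through a long nozzle. We show that in general it can do neither, and we characterize the bounded nozzles in which the perturbation theory holds.

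We consider the steady isentropic Euler system
$$\nabla\cdot(\rho\mathbf u)=0,\qquad \nabla\cdot(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\tag{1}$$
where $\rho>0$ and $p=p(\rho)$ is smooth with $p'>0$, $p''>0$. Put $c^2=p'(\rho)$ and $\omega=\nabla\times\mathbf u$. Let $B=\frac12|\mathbf u|^2+h(\rho)$, where $h'=p'/\rho$. For Lipschitz solutions, (1) is equivalent to
$$\nabla\cdot(\rho\mathbf u)=0,\qquad \mathbf u\times\omega=\nabla B.\tag{2}$$
We write $x=(x_1,x')$ and $\mathbf u=(u_1,\mathbf u')$. The norms of $C^\beta$ and $C^{1,\beta}$ are denoted by $\|\cdot\|_\beta$ and $\|\cdot\|_{1,\beta}$.

Let $\Sigma$ be $\mathbb R^2$ or a smooth, bounded, simply connected plane domain. Let $\mathcal O$ be any nonempty compact subset of $\mathbb R\times\Sigma$. A *regular flow past $\mathcal O$* is a locally Lipschitz solution of (1) in $(\mathbb R\times\bar\Sigma)\setminus\mathcal O$ with the following two properties.

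- **(H1)** On bounded time intervals, each streamline keeps a positive distance from $\mathcal O$. Also $\mathbf u\cdot\mathbf n=0$ on $\mathbb R\times\partial\Sigma$.
- **(H2)** There are $R,c_0,C_0>0$ such that $\mathcal O\subset\{|x|<R\}$, and $u_1\ge c_0$, $|\mathbf u|\le C_0$ on $\{|x|\ge R\}$ and on $\mathbb R\times\partial\Sigma$. The solution is $C^1$ for $x_1\le -R$.

The condition on the streamlines holds if $\partial\mathcal O$ is smooth and $\mathbf u$ is Lipschitz up to $\partial\mathcal O$ and tangent to it. Stagnation and recirculation near the body are allowed, and so is any growth of the vorticity downstream.

**Theorem 1.** *In every regular flow past $\mathcal O$, the function $B$ has a critical point on the section $x_1=-R$.*

*Consequently, suppose that $U\in C^1(\bar\Sigma)$ has no critical point in $\bar\Sigma$. Then there is no regular flow past $\mathcal O$ such that, uniformly on compact subsets of $\bar\Sigma$,*
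$$\mathbf u\to U(x')\mathbf e_1,\qquad \nabla\mathbf u\to\nabla\big(U(x')\mathbf e_1\big)\qquad\text{as }x_1\to-\infty,\tag{3}$$
*and, when $\Sigma=\mathbb R^2$, such that $\int_{-\infty}^{-R}\sup_{x'}|\mathbf u'|\,dx_1<\infty$.*

For example, no body admits a regular flow with $U=U_\infty+\epsilon\tanh x_2$, however small $\epsilon\neq0$ is. In an axially symmetric flow, the critical points lie on the axis.

We turn to bounded nozzles. A *nozzle* is a bounded domain $\Omega$ whose boundary consists of an entrance $\Gamma_-\subset\{x_1=0\}$, an exit $\Gamma_+$, and a smooth wall $\Gamma$. The $\Gamma_\pm$ are smooth connected planar domains. Near them $\Omega$ is a right cylinder, lying in $x_1>0$ at the entrance. The shape is otherwise arbitrary, and obstacles and handles are allowed. As in [5], we prescribe
$$\rho\mathbf u\cdot\mathbf n=f\ \text{ on }\partial\Omega,\qquad \omega\cdot\mathbf n=\kappa,\quad B=B_0\ \text{ on }\Gamma_-,\tag{4}$$
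where $\pm f>0$ on $\bar\Gamma_\pm$, $f=0$ on $\Gamma$, and $\int_{\partial\Omega}f=0$. Let $\mathcal E=\partial\Gamma_-\cup\partial\Gamma_+$. A solution is *classical* if it belongs to $C(\bar\Omega)\cap C^1(\bar\Omega\setminus\mathcal E)$.

Fix $0<\beta<\alpha<1$. With $\Omega_d=\{x\in\bar\Omega:\operatorname{dist}(x,\mathcal E)>d\}$, let $H$ be the space with norm
$$\|w\|_H=\|w\|_\alpha+\sup_{d>0}\Big(d^{1-\alpha}\sup_{\Omega_d}|\nabla w|+d^{1+\beta-\alpha}[\nabla w]_{\beta;\Omega_d}\Big).$$
It is an algebra, it contains $C^{1,\beta}(\bar\Omega)$, and it is stable under composition with smooth functions.

Let $\bar{\mathbf u}=\nabla\bar\phi\in H$ be a potential flow which is subsonic in $\bar\Omega$, with $B\equiv\bar B$ and flux $\bar f\in C^{1,\beta}(\bar\Gamma_\pm)$. Such flows exist in every nozzle when the flux is small; see (12). Let $\mathcal G\subset\bar\Gamma_-$ be the set of points whose $\bar{\mathbf u}$-streamlines reach $\bar\Gamma_+$.

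**Theorem 2.** *(a) For each compact $K\subset\mathcal G$ there are $\epsilon_0,C>0$ with the following property. Suppose that $\kappa=\partial_3g_2-\partial_2g_3$, that $B_0-\bar B$ and $\mathbf g=(g_2,g_3)$ vanish outside $K$, and that*
$$\epsilon:=\|f-\bar f\|_{1,\beta}+\|B_0-\bar B\|_{1,\beta}+\|\mathbf g\|_{1,\beta}\le\epsilon_0.$$
*Then (1), (4) has a subsonic classical solution with $\|\mathbf u-\bar{\mathbf u}\|_H+\|\omega\|_\beta\le C\epsilon$.*

*(b) The following statements are equivalent.*

1. *$\bar{\mathbf u}$ has no zero in $\bar\Omega$.*
2. *There is $C$ such that, whenever $\epsilon:=\|f-\bar f\|_{1,\beta}+\|B_0-\bar B\|_{1,\beta}+\|\kappa\|_\beta$ is small enough, (1), (4) has a classical solution with $\sup|\mathbf u-\bar{\mathbf u}|+\sup|\omega|\le C\epsilon$.*

No compatibility condition is imposed on $\mathcal E$. Part (a) gives rotational flows past obstacles of any shape, provided that the shear avoids the streamlines which stagnate. The next result shows that simple topology does not ensure solvability.

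**Theorem 3.** *There are a nozzle whose closure is diffeomorphic to a closed circular cylinder, a subsonic potential flow $\bar{\mathbf u}$ in it, and $\delta>0$, such that the following holds. If $B_0$ has no critical point in $\Gamma_-$, then (1), (4) has no classical solution with $\sup|\mathbf u-\bar{\mathbf u}|\le\delta$, for any $f$ and $\kappa$.*

In a long nozzle there is a second obstruction, which does not involve stagnation. Let $k\ge0$ be smooth, with $k(s)=0$ for $s\le0$ and
$$\limsup_{s\to\infty}\,e^{\mu s}\min_{[s,s+1]}k=\infty\qquad\text{for every }\mu>0.\tag{5}$$
Let $\mathbf r(s)$ be the unit speed curve in the plane $x_3=0$ with curvature $k$ and with $\mathbf r(s)=s\mathbf e_1$ for $s\le0$. Its tangent $\mathbf t$ and normal $\mathbf m$ satisfy $\mathbf t'=k\mathbf m$ and $\mathbf t\times\mathbf m=\mathbf e_3$.

Let $\triangle$ be a triangle in the $(y,z)$-plane with a vertex at $0$, where its sides have directions $(0,1)$ and $(\sin\theta,\cos\theta)$, $0<\theta<\pi/2$. We assume that
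$$\mathcal N=\{\mathbf r(s)+y\,\mathbf m(s)+z\,\mathbf e_3:\ s\in\mathbb R,\ (y,z)\in\triangle\}$$
is embedded. One may take $k=\eta\exp(-\sqrt s-1/s)$ for $s>0$, with $\eta$ arbitrarily small. Then $\mathcal N$ is straight upstream, and it approaches a straight prism downstream faster than any power of $s$.

**Theorem 4.** *Let $\rho_\infty>0$ and $U\in C^1(\bar\triangle)$, with $U(0)>0$ and $\partial_zU(0)>0$. There is $L<\infty$ such that (1) has no subsonic $C^1$ solution in $\bar{\mathcal N}\cap\{s<L\}$ which is tangent to the walls and satisfies (3) and $\rho\to\rho_\infty$ upstream.*

*Likewise, if $\kappa(0)=0$ and $\partial_zB_0(0)>0$, there is $L<\infty$ such that (1), (4) has no subsonic $C^1$ solution in $\bar{\mathcal N}\cap\{0\le s\le L\}$, for any $f$.*

The first singular exponent of the Neumann problem in a wedge of opening $\theta<\pi/2$ is $\pi/\theta>2$. So the linear edge singularities are compatible with a $C^1$ velocity. The obstruction in Theorem 4 is nonlinear.

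**Remark 1.** Theorem 1 uses only (2), so it also holds for incompressible flows. For the full Euler system with $p=(e^S\rho)^\gamma$, the substitution $(\rho,\mathbf u)\mapsto(e^S\rho,e^{-S/2}\mathbf u)$ of Munk and Prim [18] produces a solution of (1). The upstream Mach number then plays the role of $U$.

**Remark 2.** Several ideas come from earlier work.

- The identities (6) and (16) are forms of the secondary vorticity formulas of Hawthorne [15] and Lighthill [17]. Lighthill found that the first order vorticity in a weak shear past a sphere is singular. Theorem 1 shows that no nonlinear effect can remove the singularity, for any body.
- The geometry behind (6) is that of Arnold's structure theorem [2]. Related restrictions are the absence of plugs in nonvanishing Euler flows [19] and Sizykh's result on the stagnation streamline behind a bow shock [21].
- The projected Weber formula follows Constantin [7]. Vorticity confined to a stream tube appears, for Beltrami fields, in [12].
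- Theorem 4 is a steady counterpart of the blow-up at a corner found by Elgindi and Jeong [11] for the Boussinesq system.

**Remark 3.** We do not exclude weak solutions with unbounded vorticity or vortex sheets. We also do not decide whether Theorem 4 has an analogue for smooth cross sections.

Section 2 studies the transit time, and Section 3 proves Theorem 1. Theorems 2 and 3 are proved in Section 4, and Theorem 4 in Section 5. Two appendices contain the estimates for streamlines and for elliptic equations near $\mathcal E$.

## 2. Preliminaries

Consider a locally Lipschitz solution in a region between two planar sections $S_-\subset\{x_1=\text{const}\}$ and $S_+$. Assume that $\mathbf u$ crosses both transversally, with $u_1>0$ on $S_-$. Let $X(t,a)$ be the streamline from $a\in S_-$, and put $B_0=B|_{S_-}$.

We say that $a$ *passes* if this streamline reaches $S_+$ without touching a wall or an obstacle. Let $T(a)$ be the time of arrival, and $Y(a)=X(T(a),a)$. The set $G$ of passing points is open, and $T$ and $Y$ are locally Lipschitz in $G$.

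On $S_\pm$, with unit normal $\nu$, put
$$\lambda=\frac{\omega\cdot\nu}{\rho\mathbf u\cdot\nu}.$$
This involves only tangential derivatives of $\mathbf u$, so it is defined almost everywhere on $S_\pm$.

**Proposition 5.** *Almost everywhere in $G$,*
$$\partial_2B_0\,\partial_3T-\partial_3B_0\,\partial_2T=\rho u_1\,(\lambda\circ Y-\lambda).\tag{6}$$

**Proof:** Let $E\subset G$ be a closed rectangle with positively oriented boundary $a(s)$. For small $\eta>0$, consider the Lipschitz surface
$$\Phi(t,s)=X(t,a(s)),\qquad \eta\le t\le T(a(s))-\eta.$$
Let $\mathbf u_\delta$, $\omega_\delta$, $B_\delta$ be mollifications. Since $\mathbf u$ is continuous and $\omega$ is locally bounded, (2) gives $\mathbf u\times\omega_\delta-\nabla B_\delta\to0$ uniformly on this surface. By Stokes' theorem, the circulation of $\mathbf u_\delta$ around its boundary is
$$\iint\omega_\delta\cdot(\mathbf u\times\Phi_s)\,dt\,ds=-\iint\partial_s(B_\delta\circ\Phi)\,dt\,ds+o(1).$$
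The functions $B_\delta\circ\Phi$ are uniformly Lipschitz, and they converge uniformly to $B\circ\Phi=B_0(a(s))$. Letting $\delta\to0$ and then $\eta\to0$, we obtain
$$\oint_{Y(\partial E)}\mathbf u\cdot dx-\oint_{\partial E}\mathbf u\cdot dx=-\oint_{\partial E}T\,dB_0=\int_E dB_0\wedge dT.$$
The map $Y$ preserves the mass flux. By Stokes' theorem in $S_\pm$, the left side therefore equals $\int_E(\lambda\circ Y-\lambda)\rho u_1\,da$. Since $E$ is arbitrary, (6) follows. $\Box$

Thus the transit time cannot become infinite along a regular level curve of $B_0$.

**Lemma 6.** *Let $D\subset S_-$ be a closed Jordan domain. Suppose that $B_0$ is $C^1$ near $D$ and has no critical point in $D$. Assume that*

1. *every point of $\partial D$ passes;*
2. *a streamline from $D$ which does not pass stays in the open fluid region between $S_-$ and $S_+$ for all $t>0$;*
3. *$\lambda$ and $\lambda\circ Y$ are essentially bounded on $G\cap D$.*

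*Then every point of $D$ passes.*

**Proof:** Suppose that $a_*\in D\setminus G$. The level curve of $B_0$ through $a_*$ must meet $\partial D$. Otherwise it would be a closed curve inside $D$, and it would enclose an extremum of $B_0$. Hence there is a $C^1$ level arc $a(s)$, $0\le s\le\ell$, parametrized by arc length, with $a(0)\in\partial D$, $a(\ell)=a_*$, and $a(s)$ interior to $D$ for $s>0$.

Let $s_*>0$ be the first value with $a(s_*)\notin G$. Near each $a(s)$ with $0<s<s_*$, use $B_0$ as one of two $C^1$ coordinates. By (6), the derivative of $T$ along the level curves is almost everywhere at most $C/\min_D|\nabla B_0|$. Since $T$ is continuous, this Lipschitz bound holds on every level curve, in particular on ours. Therefore $T(a(s))\le T_*<\infty$ for $s<s_*$.

By assumption 2, the streamline from $a(s_*)$ keeps a positive distance from $S_+$ during $[0,T_*]$. By continuous dependence, so do the streamlines from nearby points. This is a contradiction. $\Box$

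## 3. Flows Past an Obstacle

**Proof of Theorem 1:** Take $S_\pm=\{\pm R\}\times\Sigma$. By (H2), streamlines cross these sections only in the forward direction.

*Step 1: Streamlines far from the body.* First let $\Sigma=\mathbb R^2$. Put $M=2RC_0/c_0$ and $D=\{|a|\le R+M\}$. Outside the ball $\{|x|<R\}$, streamlines satisfy $|dx'/dx_1|\le C_0/c_0$. Hence every $a$ with $|a|\ge R+M$ passes, with $T(a)\le 2R/c_0$, and its streamline moves sideways by at most $M$. For the same reason, streamlines from $D$ satisfy $|x'|\le R+2M$ as long as $x_1\le R$.

If $\Sigma$ is bounded, the streamlines on the wall reach $x_1=R$, and so do those starting near the wall. We then let $D$ be the complement in $\bar\Sigma$ of a thin collar of $\partial\Sigma$. Interior streamlines never touch the wall, because $\mathbf u$ is Lipschitz and tangent to it.

In both cases, assumptions 1–3 of Lemma 6 follow from (H1) and (H2).

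*Step 2: Existence of a critical point.* Suppose that $B_0$ has no critical point in $D$. By Lemma 6 and Step 1, the streamline from every $a\in\bar\Sigma$ reaches $x_1=R$, and $T$ is continuous and bounded. Let
$$P=\{X(t,a):\ a\in\bar\Sigma,\ 0\le t\le T(a)\}.$$

The set $P$ is closed. Indeed, by Step 1, a bounded sequence in $P$ comes from a bounded sequence of pairs $(t,a)$.

It is also relatively open in the slab $[-R,R]\times\bar\Sigma$. If $x\in P$, its backward streamline meets $x_1=-R$ transversally, without touching $\mathcal O$. The same is then true for all nearby points of the slab.

So $P$ is the whole slab. This is impossible, since $P\cap\mathcal O=\emptyset$. Hence $B_0$ has a critical point in $D$. Since $\mathbf u\cdot\nabla B=0$ and $u_1>0$, the full gradient of $B$ vanishes there.

*Step 3: The upstream profile.* In $x_1\le-R$ the flow of $\mathbf u$ is $C^1$ and preserves $B$. Therefore $\nabla B=0$ along the whole backward streamline from the critical point.

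The coordinate $x'$ stays bounded on this streamline. When $\Sigma=\mathbb R^2$, this follows from the integrability of $\sup|\mathbf u'|$. Let $a_\infty\in\bar\Sigma$ be a limit point of $x'$ as $x_1\to-\infty$. By (3), $\nabla B=\mathbf u\times\omega$ tends to $U\nabla U(a_\infty)$ along a sequence. Since $U\ge c_0$, we get $\nabla U(a_\infty)=0$, contrary to the hypothesis. $\Box$

## 4. General Three Dimensional Nozzles

The next two lemmas are proved in the appendices. Put
$$\mathcal S_\delta=\{\mathbf v\in H:\ \|\mathbf v\|_H\le\delta,\ \mathbf v\cdot\mathbf n=0\text{ on }\Gamma\}.$$
A tilde marks quantities associated with a second element $\tilde{\mathbf v}\in\mathcal S_\delta$.

**Lemma 7.** *The streamlines of $\bar{\mathbf u}$ are unique in $\bar\Omega$ and leave the wall and its complement invariant. The set $\mathcal G$ is relatively open.*

*For each compact $K\subset\mathcal G$ there are $\delta_1>0$, a relatively open set $\mathcal U\subset\bar\Omega$, and a smooth cutoff $\chi$ supported in $\mathcal U$, with the following properties. Let $\mathbf u=\bar{\mathbf u}+\mathbf v$ with $\mathbf v\in\mathcal S_{\delta_1}$. The streamlines from $K$ reach the exit and stay in the relative interior of $\{\chi=1\}$. Each $x\in\mathcal U$ is reached at a time $\tau(x)$ from a unique point $\gamma(x)=(\gamma_2,\gamma_3)\in\bar\Gamma_-$. On $\mathcal U$,*
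$$\|(\tau,\gamma)\|_{1,\beta}\le C,\qquad\|(\tau-\tilde\tau,\gamma-\tilde\gamma)\|_\beta\le C\|\mathbf v-\tilde{\mathbf v}\|_\beta.\tag{7}$$

**Lemma 8.** *Let $A\in H$ be symmetric and uniformly positive. Suppose that $A\mathbf n_\Gamma\cdot\mathbf n_\pm=0$ on $\mathcal E$, where $\mathbf n_\Gamma$ and $\mathbf n_\pm$ are the normals of $\Gamma$ and $\Gamma_\pm$. Let $\mu\in\{\beta,\alpha\}$, $F\in C^\mu(\bar\Omega)$ and $g\in C^\mu(\bar\Gamma_\pm)$, with $g=0$ on $\Gamma$ and $\int_{\partial\Omega}g=0$. Then*
$$\nabla\cdot(A\nabla\phi-F)=0\ \text{ in }\Omega,\qquad(A\nabla\phi-F)\cdot\mathbf n=g\ \text{ on }\partial\Omega$$
*has a weak solution, unique up to a constant, and $\|\nabla\phi\|_\mu\le C(\|F\|_\mu+\|g\|_\mu)$. Moreover, $\|\nabla\phi\|_H\le C(\|F\|_H+\|g\|_{1,\beta})$ when the right side is finite.*

We also need a vector potential for $\nabla a\times\nabla b$. Let $E$ be Stein's extension operator [22] followed by a cutoff; it is bounded on $C^\beta$ and on $C^{1,\beta}$. Let $\mathbb P=\nabla\times(-\Delta)^{-1}\nabla\times$ be the Leray projection in $\mathbb R^3$. Define
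$$\mathcal W(a,b)=\mathbb P(Ea\,\nabla Eb)\big|_{\bar\Omega}.$$
Then $\nabla\times\mathcal W(a,b)=\nabla a\times\nabla b$. Since $\mathbb P$ annihilates gradients, $\mathcal W(a,b)=-\mathcal W(b,a)$. The Hölder estimates for the Newtonian potential [14, Chapter 4] give
$$\|\mathcal W(a,b)\|_{1,\beta}\le C\|a\|_{1,\beta}\|b\|_{1,\beta},\qquad\|\mathcal W(a,b)\|_\beta\le C\|a\|_\beta\|b\|_{1,\beta}.\tag{8}$$

**Proof of Theorem 2:** Let $\mathbf v\in\mathcal S_\delta$ with $\delta\le\delta_1$, and put $\mathbf u=\bar{\mathbf u}+\mathbf v$.

*Step 1: The vortical part.* Let $b=(B_0-\bar B)\circ\gamma$. Extend $b$ and $g_j\circ\gamma$ by zero outside $\mathcal U$, and set
$$W=\mathcal W(b,\chi\tau)+\sum_{j=2}^3\mathcal W(g_j\circ\gamma,\chi\gamma_j).$$
Then $\nabla\times W$ vanishes outside $\mathcal U$, and in $\mathcal U$
$$\nabla\times W=\nabla b\times\nabla\tau-(\kappa\circ\gamma)\,\nabla\gamma_2\times\nabla\gamma_3.$$
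We have $\mathbf u\cdot\nabla\tau=1$ and $\mathbf u\cdot\nabla\gamma=0$ in $\mathcal U$, while $\tau=0$ and $\gamma=x'$ on $\Gamma_-$. Hence
$$\mathbf u\times(\nabla\times W)=\nabla b\ \text{ in }\Omega,\qquad(\nabla\times W)\cdot\mathbf n=\kappa\ \text{ on }\Gamma_-.\tag{9}$$
By (7), (8) and the antisymmetry of $\mathcal W$,
$$\|b\|_{1,\beta}+\|W\|_{1,\beta}\le C\epsilon,\qquad\|b-\tilde b\|_\beta+\|W-\tilde W\|_\beta\le C\epsilon\|\mathbf v-\tilde{\mathbf v}\|_\beta.\tag{10}$$

*Step 2: The irrotational part.* Put $\rho=h^{-1}(\bar B+b-\frac12|\mathbf u|^2)$, and write
$$\rho\mathbf u=\bar\rho\bar{\mathbf u}+A\mathbf v+N,\qquad A=\bar\rho\Big(I-\frac{\bar{\mathbf u}\otimes\bar{\mathbf u}}{c^2(\bar\rho)}\Big).$$
The matrix $A\in H$ is positive, because $\bar{\mathbf u}$ is subsonic. On $\Gamma$ we have $A\mathbf n=\bar\rho\mathbf n$. Thus $A$ satisfies the hypothesis of Lemma 8, and $N\cdot\mathbf n=0$ on $\Gamma$.

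The remainder $N$ is a sum of terms $v_iv_j$ and $b$, multiplied by smooth functions of $(\bar{\mathbf u},\mathbf v,b)$. So
$$\|N\|_H\le C(\epsilon+\delta^2),\qquad\|N-\tilde N\|_\beta\le C(\epsilon+\delta)\|\mathbf v-\tilde{\mathbf v}\|_\beta.\tag{11}$$
Apply Lemma 8 with $F=-AW-N$ and $g=f-\bar f$, and define $\mathcal T\mathbf v=\nabla\phi+W$. On $\Gamma$, the boundary condition reads $\bar\rho\,(\mathcal T\mathbf v)\cdot\mathbf n=0$.

*Step 3: The fixed point.* By (10), (11) and Lemma 8,
$$\|\mathcal T\mathbf v\|_H\le C(\epsilon+\delta^2),\qquad\|\mathcal T\mathbf v-\mathcal T\tilde{\mathbf v}\|_\beta\le C(\epsilon+\delta)\|\mathbf v-\tilde{\mathbf v}\|_\beta.$$
Take $\delta=2C\epsilon$ with $\epsilon$ small. Then $\mathcal T$ is a contraction of $\mathcal S_\delta$ in the $C^\beta$ metric, for which $\mathcal S_\delta$ is complete.

At the fixed point, $\omega=\nabla\times W$ and $B=\bar B+b$. Step 2 gives $\nabla\cdot(\rho\mathbf u)=0$ and $\rho\mathbf u\cdot\mathbf n=f$. Together with (9), this yields (2) and (4). Part (a) is proved.

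Steps 2 and 3 also apply at the state of rest, with $b=0$ and $W=0$. Let $\mathbf w$ be the gradient of the harmonic function with Neumann data $f$. For small $\eta>0$, we obtain a subsonic potential flow with flux $\eta f$ and velocity
$$\eta\,\bar\rho^{-1}\mathbf w+O(\eta^2)\quad\text{in }H.\tag{12}$$

*Step 4: Statement 1 implies statement 2.* If $\bar{\mathbf u}$ has no zero, then $\bar\phi$ increases along streamlines at a rate bounded below. Hence $\mathcal G=\bar\Gamma_-$. Let $\psi$ be the Newtonian potential of a compactly supported $C^\beta$ extension of $\kappa$. Apply (a) with $K=\bar\Gamma_-$ and $\mathbf g=(\partial_3\psi,-\partial_2\psi)$.

*Step 5: Statement 2 implies statement 1.* Let $\bar T$ be the transit time of $\bar{\mathbf u}$ on $G=\mathcal G\cap\Gamma_-$. The set $G$ is not empty, since otherwise an infinite mass would accumulate in $\Omega$.

Let $\mathbf u_\epsilon$ be the solution with $f=\bar f$, $\kappa=0$ and $B_0=\bar B+\epsilon x_2$. Since $\mathbf u_\epsilon\to\bar{\mathbf u}$ uniformly, every compact subset of $G$ passes under $\mathbf u_\epsilon$ for small $\epsilon$, and $T_\epsilon\to\bar T$ uniformly on it. By (6),
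$$|\epsilon\,\partial_3T_\epsilon|\le C\sup|\omega_\epsilon|\le C\epsilon,$$
with $C$ independent of the compact set. Therefore $|\partial_3\bar T|\le C$ in $G$. The choice $B_0=\bar B+\epsilon x_3$ gives $|\partial_2\bar T|\le C$ in the same way.

If $G\ne\Gamma_-$, some disc contained in $G$ has a point of $\Gamma_-\setminus G$ on its boundary. As $\bar T$ is bounded on this disc, that point reaches the exit, which is a contradiction. Thus $G=\Gamma_-$ and $\bar T$ is bounded. By continuity, $\mathcal G=\bar\Gamma_-$.

The union of the streamlines from $\bar\Gamma_-$ is now compact and relatively open in $\bar\Omega$, so it equals $\bar\Omega$. None of these streamlines contains a zero of $\bar{\mathbf u}$. $\Box$

**Proof of Theorem 3:** The nozzle is a pipe containing a Pitot probe. From $\{0<x_1<\ell+3,\ |x'|<1\}$ we remove a solid finger, made of three parts:

- a smooth nose of revolution in $1\le x_1\le2$;
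- the rod $\{|x'|\le\frac14\}$ for $2\le x_1\le\ell$;
- a bend in $\ell\le x_1\le\ell+2$, which joins the wall smoothly.

The shapes of the nose and the bend do not depend on $\ell$. The finger can be retracted into the wall, so the resulting nozzle $\Omega_\ell$ is diffeomorphic to a cylinder.

*Step 1: The harmonic flow.* Let $\mathbf w_\ell$ be the harmonic gradient field with $\mathbf w_\ell\cdot\mathbf n=\pm1$ on $\Gamma_\pm$ and $\mathbf w_\ell\cdot\mathbf n=0$ on the wall. Choose a divergence free field $\mathbf w_*$ with the same boundary flux. We take it equal to $\frac{16}{15}\mathbf e_1$ for $2<x_1<\ell$, and independent of $\ell$, up to translation, on the two remaining pieces.

Since $\mathbf w_\ell$ is a gradient,
$$\int|\mathbf w_\ell-\mathbf w_*|^2=\int|\mathbf w_*|^2-\int|\mathbf w_\ell|^2.$$
Both fields have the same flux through each section. By the Cauchy–Schwarz inequality, the part $2<x_1<\ell$ makes a nonpositive contribution to the right side. Hence the left side is bounded independently of $\ell$.

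By elliptic estimates, with reflection at the entrance, a subsequence of $\mathbf w_\ell$ converges locally uniformly up to the boundary. The limit is a harmonic flow $\mathbf w$ in the half-infinite pipe with a half-infinite rod, and $\mathbf w-\frac{16}{15}\mathbf e_1\in L^2$.

Such a flow is unique. The difference $\nabla\psi$ of two of them has zero flux through every section. So for $s>2$, Poincaré's inequality on the section gives
$$\int_{x_1<s}|\nabla\psi|^2\le C\int_{x_1=s}|\nabla\psi|^2,$$
and the right side tends to zero along a sequence. Therefore $\mathbf w$ is axially symmetric. Elliptic estimates also give $\mathbf w\to\frac{16}{15}\mathbf e_1$ uniformly as $x_1\to\infty$.

*Step 2: A loop around the rod.* Fix a section $S_+=\{x_1=s_+,\ \frac14<|x'|<1\}$ on whose closure $w_1>0$. The set of entrance points which pass to $S_+$ under $\mathbf w$ is open. It is nonempty, because the volume upstream of $S_+$ is finite. By symmetry, it contains a circle $\partial D$ centered on the axis. The image of this circle winds once around the rod.

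These properties persist for every $C^1$ field which is uniformly close, upstream of $S_+$, to a positive multiple of $\mathbf w$. Fix $\ell$ large, and then a potential flow $\bar{\mathbf u}$ of the form (12) with $\eta$ small. For small $\delta$, every classical solution with $\sup|\mathbf u-\bar{\mathbf u}|\le\delta$ has these properties, and has $u_1>0$ near $\bar\Gamma_-$.

*Step 3: The contradiction.* For such a solution, streamlines from $D$ cannot return to the entrance. Away from $\mathcal E$ they cannot touch the wall, and $\lambda$ is bounded on $D$ and on $S_+$. If $B_0$ has no critical point, Lemma 6 shows that $Y$ maps the whole disc $D$ continuously into the annulus $S_+$. This is impossible, since $Y(\partial D)$ winds around the rod. $\Box$

## 5. Long Nozzles with an Edge

**Proof of Theorem 4:** Suppose that a solution exists. On the edge $\mathbf r(s)$ we have $\mathbf u=q(s)\mathbf t$. We work on the maximal interval, beginning upstream or at the entrance, on which $q>0$. Subscripts $t,y,z$ denote components in the frame $(\mathbf t,\mathbf m,\mathbf e_3)$, and a prime denotes $d/ds$.

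*Step 1: The velocity gradient on the edge.* Let $J\xi=(\xi\cdot\nabla)\mathbf u$. Then $J\mathbf t=q'\mathbf t+kq\,\mathbf m$.

Differentiate the slip condition along the two sides of the triangle. It follows that $(0,1)$ and $(\sin\theta,\cos\theta)$ are eigenvectors of the $(y,z)$ block of $J$. Call the eigenvalues $\mu_+$ and $\mu_-$. Then
$$\partial_zu_y=0,\quad\partial_zu_z=\mu_+,\quad\partial_yu_y=\mu_-,\quad\partial_yu_z=(\mu_--\mu_+)\cot\theta.$$
Consequently
$$\omega_t=(\mu_--\mu_+)\cot\theta,\qquad\omega_y=\partial_zu_t,\qquad\omega_z=kq-\partial_yu_t.\tag{13}$$
The continuity equation becomes
$$(\rho q)'+\rho(\mu_++\mu_-)=0.\tag{14}$$

*Step 2: The vorticity on the edge.* Let $X$ be the flow of $\mathbf u$. For a $C^1$ solution, the momentum equation gives
$$\frac{\partial}{\partial t}\big(\mathbf u(X)\cdot\partial_jX\big)=\partial_j\big[(\tfrac12|\mathbf u|^2-h)(X)\big].$$
So circulations are conserved. With the conservation of mass, this yields Cauchy's formula $\mathbf w(X)=(DX)\,\mathbf w$ for $\mathbf w=\omega/\rho$. The formula extends to the edge by continuity, and there it reads $q\mathbf w'=J\mathbf w$.

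The $\mathbf m$ component of this equation is $q(w_y'+kw_t)=kq\,w_t+\mu_-w_y$, that is,
$$q\,w_y'=\mu_-w_y.\tag{15}$$
By (13), the $\mathbf t$ component is
$$q(w_t'-kw_y)=q'w_t+(kq-\omega_z)w_y+\omega_yw_z=q'w_t+kq\,w_y,$$
that is,
$$\Big(\frac{w_t}{q}\Big)'=\frac{2k\,w_y}{q}.\tag{16}$$

Initially $w_y>0$. In the first problem $\omega_y\to\partial_zU(0)$ upstream, and in the second $q\omega_y=\partial_zB_0(0)$ at the entrance. By (15), $w_y$ stays positive. Define
$$e^\sigma=w_y\sqrt{\rho q}.$$
By (14) and (15), $2q\sigma'=\mu_--\mu_+$. Hence (13) gives $w_t/q=2\cot\theta\,\sigma'/\rho$, and (16) becomes the closed equation
$$\Big(\frac{\sigma'}{\rho}\Big)'=\tan\theta\;\frac{k(s)\,e^{\sigma}}{\rho^{1/2}q^{3/2}}.\tag{17}$$

*Step 3: A priori bounds.* The function $B$ is constant on the edge, and the flow is subsonic. Hence $h(\rho)\le B<h(\rho)+\frac12p'(\rho)$ and $q<c(\rho)$. This gives
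$$0<\rho_*\le\rho\le\rho^*,\qquad q\le q^*,$$
with constants depending only on that value of $B$.

Put $\xi=\sigma'/\rho$. In the first problem, $\xi$ is constant for $s\le0$ and tends to $0$ upstream, so it vanishes for $s\le 0$. In the second problem, $\xi(0)=0$ because $\kappa(0)=0$. In both cases (17) shows that $\sigma$ is nondecreasing. It is bounded below by a constant $\sigma_0$ which depends only on the data, and not on $f$.

It follows that $w_y\ge e^{\sigma_0}(\rho q)^{-1/2}$. Since $\mathbf w$ is continuous, $q$ cannot tend to zero at a point of the edge. So (17) holds for all $s<L$, and for $s\ge0$
$$\xi'\ge c_1k\,e^\sigma,\qquad\rho_*\xi\le\sigma'\le\rho^*\xi.$$

*Step 4: Breakdown.* Fix $s_1$ with $\int_0^{s_1}k>0$, and put $\mu=\rho_*c_1e^{\sigma_0}\int_0^{s_1}k$. Then $\sigma'\ge\mu$ and $\sigma(s)\ge\sigma_0+\mu(s-s_1)$ for $s\ge s_1$.

Let $s_1\le s_2<L-1$, $\sigma_2=\sigma(s_2)$ and $k_2=\min_{[s_2,s_2+1]}k$. On $[s_2,s_2+1]$ we have $(\xi^2)'\ge(2c_1k_2/\rho^*)(e^\sigma)'$. Therefore
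$$\sigma'\ge c_2\,(k_2e^{\sigma_2})^{1/2}\,(e^{\sigma-\sigma_2}-1)^{1/2}.$$
Dividing by the last factor and integrating over the interval, we obtain
$$c_2\,(k_2e^{\sigma_2})^{1/2}\le\int_0^\infty\frac{d\eta}{\sqrt{e^\eta-1}}=\pi.$$
But $k_2e^{\sigma_2}\ge k_2e^{\sigma_0+\mu(s_2-s_1)}$. By (5), there is $s_2$, depending only on the data, for which the inequality fails. The theorem holds with $L=s_2+2$. $\Box$

## Appendix A. Streamlines near the Edges

We prove Lemma 7.

*Step 1: The end cylinders.* Near the entrance $u_1\ge c>0$, so streamlines solve $dx'/dx_1=V(x_1,x')$ with $V=\mathbf u'/u_1$. The field $V$ is tangent to $\partial\Gamma_-$. Since $\operatorname{dist}(x,\mathcal E)\ge x_1$, we have
$$\sup|\nabla'V(x_1,\cdot)|\le Cx_1^{\alpha-1},\qquad[\nabla'V(x_1,\cdot)]_\beta\le Cx_1^{\alpha-\beta-1}.$$
The same bounds hold for $1/u_1$. Both are integrable at $x_1=0$.

By Gronwall's inequality, streamlines are unique, and they preserve $\partial\Gamma_-$ and its interior. The maps between any two sections are bounded in $C^{1,\beta}(\bar\Gamma_-)$, in both directions. Hence $\gamma$ and $\tau$ are bounded in $C^{1,\beta}$ on each section.

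Along a streamline, $\nabla'\gamma$ and $\nabla'\tau$ change at a rate at most $Cx_1^{\alpha-1}$. So they belong to $C^\beta$ on the closed cylinder. The equations
$$\partial_1\gamma=-V\cdot\nabla'\gamma,\qquad\partial_1\tau=u_1^{-1}-V\cdot\nabla'\tau$$
give the same bound for the remaining derivatives. The same argument applies in the exit cylinder, where points are traced back to its upstream end.

*Step 2: Composition.* Away from $\mathcal E$, the field $\mathbf u$ is bounded in $C^{1,\beta}$ and tangent to the wall. So its flow is bounded in $C^{1,\beta}$ for bounded times. By the implicit function theorem, so are the arrival times at transversal sections.

Taking $\mathbf v=0$ gives the first assertions of the lemma. By uniqueness and compactness, the streamlines of any continuous field uniformly close to $\bar{\mathbf u}$ stay close to those of $\bar{\mathbf u}$ for bounded times.

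Choose compact sets $K\subset K_1\subset K_2\subset\mathcal G$, each in the relative interior of the next. Let $P\subset P_1\subset P_2$ be the unions of the $\bar{\mathbf u}$-streamlines from these sets. Let $\mathcal U$ be the relative interior of $P_1$, and take $\chi=1$ near $P$. For small $\delta_1$:

- the $\mathbf u$-streamlines from $K$ stay close to $P$;
- every point of $P_2$ is reached from the entrance in bounded time;
- the streamlines through $P_1$ stay in a fixed compact subset of the relative interior of $P_2$.

Composing the maps of the three regions gives the first bound in (7), on $P_2$. The inverse maps obey the same bounds, so $(\tau,\gamma)$ is locally bi-Lipschitz, uniformly in $\mathbf v$.

*Step 3: Differences.* Put $\zeta=(\tau-\tilde\tau,\gamma-\tilde\gamma)$. It vanishes on the entrance, and
$$\mathbf u\cdot\nabla\zeta=Z:=-(\mathbf v-\tilde{\mathbf v})\cdot\nabla(\tilde\tau,\tilde\gamma),\qquad\|Z\|_\beta\le C\|\mathbf v-\tilde{\mathbf v}\|_\beta.$$
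Thus
$$\zeta(x)=\tau(x)\int_0^1Z\big(X(s\tau(x),\gamma(x))\big)\,ds.$$
The maps $x\mapsto X(s\tau(x),\gamma(x))$ are uniformly Lipschitz by Step 2. This proves the second bound in (7). $\Box$

## Appendix B. Linear Elliptic Equations at a Right Angle

We prove Lemma 8. We use two classical facts [14, Chapters 6 and 8], [16] about weak solutions of
$$\nabla\cdot(A\nabla\phi-F)=F_0,\qquad(A\nabla\phi-F)\cdot\mathbf n=g,$$
near an interior point or a smooth boundary point.

- If $A,F,g\in C^\mu$ and $F_0\in L^\infty$, then $\phi\in C^{1,\mu}$.
- If $A,F,g\in C^{1,\beta}$ and $F_0=0$, then $\phi\in C^{2,\beta}$.

In each case, the norm on a smaller neighborhood is bounded by the norms of the data and $\|\phi\|_{L^2}$.

*Step 1: The Laplacian.* Let $A=I$, and consider a flat face $x_1=0$ which meets the wall at a right angle. Extend $F_1-g$ from the face to a function $G\in C^\mu(\mathbb R^2)$. With a mollifier $j$, put
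$$\varphi=x_1\int G(x'-x_1z)\,j(z)\,dz.$$
Then $\varphi\in C^{1,\mu}$ and $\partial_1\varphi=G$ on the face.

After subtracting $\varphi$ from $\phi$ and absorbing $g$ into $F_1$, we may assume that $F_1=g=0$ on the face. Extend $F_1$ oddly and all other functions evenly. The data remain $C^\mu$, and the edge becomes part of a smooth boundary. So the $H^1$ solution belongs to $C^{1,\mu}(\bar\Omega)$, with the stated estimate.

*Step 2: General coefficients.* At a point of $\mathcal E$, flatten the wall and freeze $A$. A linear change of variables turns the frozen operator into the Laplacian, and the conormal conditions into Neumann conditions. Since $A\mathbf n_\Gamma\cdot\mathbf n_\pm=0$, the resulting wedge has a right angle, and Step 1 applies.

On a small neighborhood, the error from freezing is absorbed by interpolation. With the estimates away from $\mathcal E$ and the energy estimate, this gives the a priori bound
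$$\|\nabla\phi\|_\mu\le C(\|F\|_\mu+\|g\|_\mu).$$
The bound is uniform along the family $(1-s)I+sA$, $0\le s\le1$, whose members all satisfy the edge condition. The method of continuity gives existence.

*Step 3: The weighted estimate.* Let $M=\|F\|_H+\|g\|_{1,\beta}$. Fix $x_0$ at distance $d$ from $\mathcal E$, and let $\Lambda$ be the affine Taylor polynomial of $\phi$ at $x_0$. A ball around $x_0$ whose radius is a small fixed multiple of $d$ meets at most one face.

On this ball, Step 2 with $\mu=\alpha$ gives $|\phi-\Lambda|\le CMd^{1+\alpha}$ and $|\nabla(\phi-\Lambda)|\le CMd^\alpha$. The function $\phi-\Lambda$ solves
$$\nabla\cdot\big(A\nabla(\phi-\Lambda)\big)=\nabla\cdot(F-A\nabla\Lambda),$$
with conormal derivative $g+(F-A\nabla\Lambda)\cdot\mathbf n$ on the face. By the gradient bound, this boundary value is at most $CMd^\alpha$. The derivatives of the data obey the weighted bounds defining $H$.

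Rescale the ball to unit size and apply the $C^{2,\beta}$ estimate. On a smaller concentric ball we get
$$|\nabla^2\phi|\le CMd^{\alpha-1},\qquad[\nabla^2\phi]_\beta\le CMd^{\alpha-\beta-1}.$$
For pairs of points not lying in a common such ball, the Hölder quotient is controlled by the first bound. Hence $\|\nabla\phi\|_H\le CM$. $\Box$
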